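\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\numberwithin{equation}{section}

\begin{document}

\title[Splittings of $(1,1)$-knot exteriors]
{A short proof of the Goda--Hayashi theorem on
genus two splittings of $(1,1)$-knot exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Goda and Hayashi compared a $(1,1)$-splitting of a knot in $S^3$ with an
arbitrary genus two Heegaard splitting of its exterior, and showed that one
of four conclusions holds. We give a short proof, in which only two of the
four conclusions are needed. The proof examines one torus having two saddle
tangencies with the genus two surface.
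\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be an arc properly embedded in a solid torus $V$. If a disk
$C\subset V$ gives a parallelism between $t$ and an arc in $\bdd V$, then
$t$ is {\it trivial\/} and $C$ is a {\it canceling disk\/} of $t$.
A {\it $(1,1)$-splitting\/} of a knot $K$ in $S^3$ is a decomposition
$(S^3,K)=(V_1,t_1)\cup_{H_1}(V_2,t_2)$ along a torus $H_1$ into two solid
tori with trivial arcs.

A {\it $(2,0)$-splitting\/} is a decomposition
$(S^3,K)=(W_1,K)\cup_{H_2}(W_2,\emptyset)$ into two handlebodies of genus
two in which $K$ is a core of $W_1$, so that $\cl(W_1-N(K))$ is a
compression body. Equivalently, $W_1$ is a regular neighborhood of the union
of $K$ and an unknotting tunnel. The splitting is {\it meridionally
stabilized\/} if $W_1$ and $W_2$ contain properly embedded disks whose
boundaries cross exactly once, the disk in $W_1$ crossing $K$ exactly once.
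This happens precisely when the tunnel comes from some $(1,1)$-splitting.

A knot with a $(1,1)$-splitting may have other tunnels, as torus knots show
\cite{BRZ}. Goda and Hayashi described what can occur. In their statement, a
{\it spine\/} of $(W_1,K)$ is a graph $\gamma$, attached to $K$ at its
vertices of valency one, such that $W_1$ collapses to $K\cup\gamma$.
The splitting $H_1$ has a {\it satellite diagram of a longitudinal slope\/}
if some longitude of $V_1$ or $V_2$ misses a canceling disk of $t_1$ and a
canceling disk of $t_2$.

\begin{theorem}[Goda and Hayashi \cite{GH1,GH2}]\label{thm:GH}
For any $(1,1)$-splitting $(V_1,t_1)\cup_{H_1}(V_2,t_2)$ and any
$(2,0)$-splitting $(W_1,K)\cup_{H_2}(W_2,\emptyset)$ of a knot $K$ in $S^3$,
at least one of the following is true.
\begin{enumerate}
\item $H_2$ is meridionally stabilized.
\item Some arc $\gamma$ forming a spine of $(W_1,K)$ can be isotoped into
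$H_1$, in such a way that
$\bdd C_i\cap\gamma=\bdd\gamma=\bdd t_i$ for a canceling disk $C_i$ of
$t_i$, where $i=1$ or $2$.
\item An essential separating disk $D_2$ cuts off from $W_2$ a solid torus
$U_1$ with the following property. There is an arc $\alpha\subset W_1$,
meeting $K$ only in one endpoint and $\bdd W_1$ only in the other endpoint
$p\in\bdd U_1$, such that $\bdd N(U_1\cup\alpha)$ is isotopic to $H_1$ in
$(S^3,K)$.
\item $H_1$ has a satellite diagram of a longitudinal slope.
\end{enumerate}
\end{theorem}

We prove the following sharper statement, which contains
Theorem~\ref{thm:GH}.

\begin{theorem}\label{thm:main}
Under the hypothesis of Theorem~\ref{thm:GH}, the conclusion $(1)$ or the
conclusion $(3)$ holds.
\end{theorem}

The original proof begins with a position in which $H_1\cap H_2$ consists of
essential loops, obtained by the method of Kobayashi and Saeki \cite{KS}. It
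then goes through the possible patterns of these loops; the patterns with
two loops occupy the second paper \cite{GH2}. It also relies on a
proposition of Kobayashi \cite{K2} on disjoint splittings, and on the
classifications of tunnels of torus knots, satellite knots and $2$-bridge
knots \cite{BRZ,MS,K1}. None of this is needed below. Apart from elementary
$3$-manifold topology, we use two results: general position for a pair of
sweep-outs, and the handle addition lemma. Each is stated where it is used.
We work only in $S^3$, and do not treat the results of \cite{GH1,GH2} on
lens spaces.

The plan is as follows. We move $H_2$ through a family of tori parallel to
$H_1$, and stop when a certain kind of intersection loop disappears. At that
moment one of the tori has two saddle tangencies with $H_2$. An Euler
characteristic count finds an essential disk of $W_2$ on this torus. If a
nearby intersection loop winds at least twice around a solid torus cut off
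by the disk, we obtain (3). Otherwise we obtain (1).

The use of two sweep-outs is due to Rubinstein and Scharlemann \cite{RS}.
Labelling one parameter by the disks that intersection loops bound, and
examining the two saddles at which a label is lost, follows Li
\cite[Section 3]{L}. The ways in which level loops change at such a moment
go back to Hatcher and Thurston \cite{HT}. Johnson \cite{Jo} used them for
genus two surfaces moving through a family of tori.

Sections 2 and 3 give criteria for the conclusions (3) and (1) respectively.
The torus $T$ with two tangencies is constructed in Section 4. It meets $K$
in zero or two points, and these cases are settled in Sections 5 and 6.
Section 7 concerns two questions asked in \cite{GH1}.

\section{Solid tori in a $(1,1)$-splitting}

We write $W|D$ for a handlebody $W$ cut along a disk $D$. If $W$ has genus
two and $D$ is essential, then $W|D$ consists of one or two solid tori.
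A loop or an annulus on the boundary of a solid torus $Z$ {\it winds $p$
times\/} in $Z$ if it carries $p\ge0$ times a generator of the first
homology of $Z$.

Suppose that $Z$ is cut along one or more disjoint properly embedded annuli
whose boundary loops wind at least twice in $Z$. Each annulus is
incompressible, and so is parallel into $\bdd Z$, on exactly one side. Hence
the pieces are solid tori, and there is exactly one piece in which the
adjacent annuli wind at least twice. We call it the {\it central piece}.
Its core is a core of $Z$.

\begin{definition}
Suppose that a disk cuts $V_i$, for $i=1$ or $2$, into a ball containing
$t_i$ and a solid torus $U$ disjoint from $t_i$. A loop isotopic in $S^3-K$
to the core of such a $U$ is called an {\it axis\/} of $H_1$.
\end{definition}

A canceling disk of $t_i$ can be made disjoint from the cutting disk, so
$t_i$ is trivial in the ball. Hence $V_i=N(U\cup\alpha)$ for an arc $\alpha$
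joining $\bdd U$ to $K$. An axis is unknotted in $S^3$. An axis and a
meridian of $K$ generate $\pi_1(V_i-t_i)$, and therefore generate
$\pi_1(S^3-K)$.

\begin{lemma}\label{lem:three}
Let $D$ be an essential disk in $W_2$. If the core of a component of $W_2|D$
is an axis, then the conclusion $(3)$ holds.
\end{lemma}

\begin{proof}
Let $D_2$ be $D$ if $D$ is separating, and a band sum of two copies of $D$
otherwise. Then $D_2$ cuts off a solid torus $U_1$ whose core is an axis.
After an isotopy of $H_1$ in $(S^3,K)$ we have $V_i=N(U_1\cup\alpha)$, where
$\alpha$ joins a point $p\in\bdd U_1-D_2$ to $K$. The rest of $W_2$ is a
regular neighborhood of a graph attached to $U_1$. By general position, an
isotopy fixing $K\cup U_1$ moves $\alpha$ off this neighborhood, that is,
into $W_1$.
\end{proof}

\begin{lemma}\label{lem:axis}
Let $Z\subset V_i-t_i$ be a solid torus. If $\bdd Z\cap\bdd V_i$ contains an
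annulus $B$ which winds at least twice in $Z$, then the core of $Z$ is an
axis.
\end{lemma}

\begin{proof}
Shrink $Z$ so that $Z\cap\bdd V_i=B$, and put $A=\cl(\bdd Z-B)$. The annulus
$A$ does not compress in $Z$. It does not compress outside $Z$ either, since
$S^3$ contains no punctured lens space. Take a canceling disk $C$ of $t_i$
meeting $A$ in as few components as possible. By innermost loop and
outermost arc arguments, $C\cap A$ consists of arcs essential in $A$.

If $C\cap A=\emptyset$, then $Z$ is the central piece of the solid torus
$U=\cl(V_i-N(C))$ cut along $A$, and we are done. Otherwise an outermost arc
cuts off from $C$ a disk $C'$ disjoint from $t_i$. Since $\bdd C'$ crosses
the core of $A$ once, $C'$ is not in $Z$. Then $U=Z\cup N(C')$ is a solid
torus with the same core as $Z$. It misses $t_i$ and its frontier in $V_i$
is a disk, so the rest of $V_i$ is a ball containing $t_i$.
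\end{proof}

A {\it disk exchange\/} on a torus in $S^3$ replaces a disk $D'$ in the
torus by a disk $D$ which misses $K$ and meets the torus only in
$\bdd D=\bdd D'$.

\begin{lemma}\label{lem:exchange}
Suppose that $K$ is non-trivial, and that a torus $T$ is obtained from $H_1$
by disk exchanges. Then either $T$ is isotopic to $H_1$ in $(S^3,K)$, or $T$
bounds a solid torus $U$ disjoint from $K$ whose core is an axis.
\end{lemma}

\begin{proof}
We use induction on the number of exchanges. An exchange is an isotopy
across a ball $B$ which is bounded by $D\cup D'$ and meets the torus only in
$D'$. If $B$ misses $K$, this is an isotopy in $(S^3,K)$. Suppose that $B$
meets $K$. If the torus before the exchange is $H_1$ up to isotopy, then
$t_i\subset B\subset V_i$ for some $i$, and we take $U=\cl(V_i-B)$. If it
already bounds a solid torus $U$ as in the statement, then $B$ contains $K$
and misses the core of $U$. An axis is then null-homotopic in $S^3-K$, so
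the knot group is cyclic. This is impossible for a non-trivial knot.
\end{proof}

\section{Disks in a $(2,0)$-splitting}

A {\it c-disk\/} is an essential disk in $W_1$ meeting $K$ transversely in
at most one point. A separating c-disk misses $K$. If a c-disk $D$ misses
$K$, then $K$ is a core of a component of $W_1|D$, because cutting a
compression body along a disk gives compression bodies. In this case every
meridian of a component of $W_1|D$ lying in $H_2$ bounds a c-disk.

The next lemma is known; compare \cite[Proposition 2.14]{GHY}. In $S^3$ it
has a short direct proof.

\begin{lemma}\label{lem:weak}
Let $D_1$ be a c-disk and $D_2$ an essential disk in $W_2$. If $\bdd D_1$
and $\bdd D_2$ meet transversely in at most one point, then $H_2$ is
meridionally stabilized.
\end{lemma}

\begin{proof}
Suppose that they meet in one point. If $D_1$ meets $K$, we are done. If
not, replace $D_2$ by the disk in $W_2$ bounded by
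$\bdd N(\bdd D_1\cup\bdd D_2)$. Thus we may assume that $D_1$ and $D_2$ are
disjoint. If one of them is separating, replace it by a meridian disk of a
solid torus which it cuts off, on the side away from the other disk. Thus we
may also assume that both are non-separating.

Their boundaries are not parallel, since every sphere in $S^3$ separates.
Hence $\bdd D_2$ is essential on the boundary of the solid torus $W_1|D_1$.
It bounds a disk outside this solid torus in $S^3$, so it is a longitude.
Likewise $\bdd D_1$ is a longitude of $W_2|D_2$. If $D_1$ meets $K$, then
$D_1$ and a meridian disk of $W_2|D_2$ show that $H_2$ is meridionally
stabilized. If $D_1$ misses $K$, then $D_2$ and a meridian disk of $W_1|D_1$
show this.
\end{proof}

\medskip
\noindent{\bf Assumption.}
From here to the end of Section 6, $H_2$ is not meridionally stabilized.
\medskip

We recall the handle addition lemma \cite{Ja} for a handlebody $W$ of genus
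two. If $l\subset\bdd W$ is an essential loop and $\bdd W-l$ is
incompressible in $W$, then attaching a $2$-handle along $l$ gives a
manifold with incompressible boundary.

\begin{lemma}\label{lem:knotted}
If a c-disk $D$ misses $K$, then every component of $W_1|D$ is a knotted
solid torus in $S^3$. In particular, $K$ is non-trivial.
\end{lemma}

\begin{proof}
Suppose that a component is unknotted. Let $D'$ be $D$ if $D$ is
non-separating, and a meridian c-disk of the other component otherwise. Then
$W_1|D'$ is unknotted, so $W_2\cup N(D')$ is a solid torus. By the handle
addition lemma, $W_2$ contains an essential disk disjoint from $D'$. This
contradicts Lemma~\ref{lem:weak}. For the last statement, take $D$ to be a
meridian disk of the tunnel.
\end{proof}

\begin{definition}
An essential loop in $H_2$ is of {\it type $1$\/} if it bounds a
non-separating c-disk, or if it separates $H_2$ and misses some
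non-separating c-disk. It is of {\it type $2$\/} if it bounds a disk in
$W_2$.
\end{definition}

Note that the boundary of every c-disk is of type 1.

\begin{lemma}\label{lem:types}
A loop $l_1$ of type $1$ and a loop $l_2$ of type $2$ which are transverse
meet in at least two points.
\end{lemma}

\begin{proof}
If $l_1$ is non-separating, this is Lemma~\ref{lem:weak}. If $l_1$ is
separating and the statement fails, then $l_1\cap l_2=\emptyset$. Either
$l_1$ is parallel to $l_2$, or it bounds a torus with one hole in which
$l_2$ is non-separating. In both cases $l_1$ bounds a disk in $W_2$. This
disk misses a c-disk, which contradicts Lemma~\ref{lem:weak}.
\end{proof}

\section{A torus with two saddle tangencies}

Identify $(V_i,t_i)$ with $(S^1\times D^2,\{1\}\times[-1,1])$ for $i=1$ and
$2$. The concentric tori give a sweep-out $f\colon S^3\to[-1,1]$. The sets
$f^{-1}(\pm1)$ are circles, and for $|s|<1$ the torus $H_1^s=f^{-1}(s)$ is
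isotopic to $H_1$ in $(S^3,K)$.

Sweep out $S^3$ also by copies of $H_2$, from the union of $K$ and the
tunnel to a spine of $W_2$. We keep a closed part $H_2^u$, $0\le u\le1$, of
this family. It is an isotopy of $H_2$ in $S^3-K$, by which we identify each
$H_2^u$ with $H_2$. A {\it level loop\/} of $H_2^u$ is a component of some
$H_1^s\cap H_2^u$ along which the two surfaces are transverse. We take
$H_2^0$ and $H_2^1$ close to the two ends of the sweep-out. Then $H_2^0$ has
a level loop of type 1, namely a meridian of $K$. Also $H_2^1$ has a level
loop of type 2, namely a meridian of an edge of the spine.

By the general position theorem for sweep-outs (\cite{RS}; see also
\cite{KS} and \cite[Section 5.6]{HKMR}), a small perturbation of the second
sweep-out achieves the following, and keeps the properties above.
\begin{itemize}
\item Each $H_2^u$ meets $f^{-1}(\pm1)$ in a finite set.
\item Each pair $H_1^s$, $H_2^u$ has at most two points of tangency. A
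single tangency is a center, a saddle or a birth-death point. If there are
two, each is a center or a saddle.
\end{itemize}

Suppose that a component $G$ of $H_1^s\cap H_2^u$ contains two saddles. For
small $\epsilon>0$, let $\Sigma$ be the component of
$H_2^u\cap f^{-1}[s-\epsilon,s+\epsilon]$ containing $G$. It is obtained
from a collar of its lower boundary $L$ by attaching two bands, so it is a
sphere with four holes or a torus with two holes. Surgery on $L$ along none,
one or both of the bands gives four $1$-manifolds in $\Sigma$, the
{\it resolutions\/} of $G$. Two of them are the lower and upper boundaries
of $\Sigma$. We call the other two {\it mixed}. A mixed resolution cuts
$\Sigma$ into annuli and two pairs of pants.

\begin{lemma}\label{lem:level}
There are $s$ and $u$ with the following properties.
\begin{enumerate}
\item No level loop of $H_2^u$ is of type $1$ or $2$.
\item A component $G$ of $H_1^s\cap H_2^u$ contains two saddles, and
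$\cl(H_2^u-\Sigma)$ consists of annuli.
\item A mixed resolution of $G$ contains a loop $d_1$ of type $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_j\subset[0,1]$ be the set of $u$ such that $H_2^u$ has a level loop
of type $j$. Level loops persist under a small change of $u$, so $I_1$ and
$I_2$ are open. They are disjoint by Lemma~\ref{lem:types}, since distinct
level loops of one surface are disjoint. Also $0\in I_1$ and $1\in I_2$.
Hence the closure of $I_1$ contains a point $u$ lying in neither set. This
gives (1).

Take $u_n\to u$ and level loops $l_n\subset H_1^{s_n}\cap H_2^{u_n}$ of
type 1, with $s_n\to s$. We have $|s|<1$, for otherwise $l_n$ would
eventually lie in a small disk. Choose $\epsilon$ so that $f|H_2^u$ has no
critical value in $[s-\epsilon,s+\epsilon]$ except possibly $s$. For large
$n$, the loop $d_1=l_n$ lies in a component $\Sigma$ of
$H_2^u\cap f^{-1}[s-\epsilon,s+\epsilon]$. By (1), it is not isotopic in
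$H_2$ to a component of $\bdd\Sigma$. Thus $\Sigma$ is not a disk, an
annulus or a pair of pants, and so it contains two saddles. For large $n$
the function $f|H_2^{u_n}$ has just two saddles near $\Sigma$, and its level
loops there are isotopic to loops of the resolutions. This gives (3).

Suppose that a component of $\cl(H_2^u-\Sigma)$ is a disk, and add it to
$\Sigma$. The result is not a pair of pants, for the same reason as before.
Hence it is a torus with one hole, in which $d_1$ is non-separating. Its
boundary is a separating essential level loop which misses the c-disk
bounded by $d_1$. This loop is of type 1, contrary to (1). So there is no
disk component. Since $\chi(\Sigma)=-2=\chi(H_2)$, we obtain (2).
\end{proof}

From now on $H_2$ stands for this $H_2^u$. Every loop of every resolution of
$G$ is essential in $H_2$, because the resolution and $\bdd\Sigma$ cut $H_2$
into annuli and pairs of pants.

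Next we remove the loops of $H_1^s\cap H_2$ which are inessential in $H_2$,
by surgery on $H_1^s$ along innermost disks in $H_2$. The resulting surface
$T'$ agrees with $H_1^s$ near $T'\cap H_2$ and meets $K$ in two points. Let
$T'_-$ and $T'_+$ be nearby parallel copies of $T'$ on its two sides, which
agree with $H_1^{s\pm\epsilon}$ near $H_2$. (We decrease $\epsilon$ if
necessary.) They meet $H_2$ in essential level loops, including
$\bdd\Sigma$. Moreover,
\begin{equation}\label{eq:nodisk}
\text{no loop of $T'_\pm\cap H_2$ bounds a disk in $T'_\pm$ meeting $K$ at
most once.}
\end{equation}
Indeed, an innermost such loop would be of type 1 or 2.

By \eqref{eq:nodisk}, the sphere components of $T'$ miss $H_2$. Hence $T'$
has a torus component $T$, which contains $T'\cap H_2$ and is obtained from
$H_1^s$ by disk exchanges. Lemma~\ref{lem:exchange} applies to $T$, since
$K$ is non-trivial by Lemma~\ref{lem:knotted}. Let $T_\pm\subset T'_\pm$ be
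the copies of $T$, and $V_\pm$ the solid torus bounded by $T_\pm$ on the
side away from $T$. The surface $H_2\cap V_\pm$ lies in $\cl(H_2-\Sigma)$
and has essential boundary, so it consists of annuli. In particular,
$|T_\pm\cap H_2|$ is even.

\begin{lemma}\label{lem:disks}
The surfaces $T_\pm\cap W_2$ consist of annuli. For $j=1$ and $2$, there is
an essential disk $\Delta_j$ in $W_j$ which lies strictly between $T_-$ and
$T_+$. If $T$ misses $K$, so does $\Delta_1$. The loop $d_2=\bdd\Delta_2$
belongs to a mixed resolution of $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:nodisk}, $T_\pm\cap W_2$ has no disk component, and
$T_\pm\cap W_1$ has at most one, since such a disk contains both points of
$T_\pm\cap K$. The Euler characteristics of these two surfaces add up to
$0$, so $\chi(T_\pm\cap W_2)$ is $0$ or $-1$. It is even, because the number
of boundary loops is even. Hence $\chi(T_\pm\cap W_j)=0$ for both $j$, and
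$T_\pm\cap W_2$ consists of annuli.

Put $P_j=T\cap\inte W_j$. At each saddle, pushing $T$ to one side adds a
band to $P_j$, and pushing it to the other side adds nothing. Therefore
\[
0=\chi(T_-\cap W_j)+\chi(T_+\cap W_j)=2\chi(P_j)-2 .
\]
Thus $\chi(P_j)=1$, and some component of $P_j$ is an open disk. Rounding
its corners gives a disk $\Delta_j$ properly embedded in $W_j$. Its boundary
is a loop of a resolution of $G$ or a loop component of $T\cap H_2$, and so
is essential. Since $\bdd\Delta_2$ is of type 2, it is not isotopic to a
level loop. Hence it belongs to a mixed resolution.
\end{proof}

No loop of $T_\pm\cap H_2$ is of type 1 or 2. So each of them winds at least
once in the component of $W_2|\Delta_2$ on which it lies. If $T$ misses $K$,
the same is true for $W_1|\Delta_1$.

\section{When $|T\cap K|=0$}

\begin{proposition}\label{prop:zero}
If $T$ misses $K$, then the conclusion $(3)$ holds.
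\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exchange}, the core of one of $V_\pm$, say $V_-$, is an
axis. The loops $T_-\cap H_2$ are essential in $T_-$ by \eqref{eq:nodisk},
so they cut $T_-$ into annuli. Each loop winds at least once in a component
of $W_1|\Delta_1$, which is knotted by Lemma~\ref{lem:knotted}. So the loops
are knotted. Since $V_-$ is unknotted, they wind at least twice in $V_-$.

Let $Z$ be the central piece of $V_-$ cut along the annuli $H_2\cap V_-$.
It lies in a component $Z_0$ of $W_j|\Delta_j$ for $j=1$ or $2$, and is one
of the pieces into which the annuli $T_-\cap Z_0$ cut $Z_0$. The loops of
$T_-\cap H_2$ on $\bdd Z$ wind at least twice in $Z$ and at least once in
$Z_0$, hence at least twice in $Z_0$. Thus $Z$ is the central piece of $Z_0$
as well, and the core of $Z_0$ is an axis. In particular $Z_0$ is unknotted,
so $j=2$ by Lemma~\ref{lem:knotted}. Now apply Lemma~\ref{lem:three}.
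\end{proof}

\section{When $|T\cap K|=2$}

In this section $T$ meets $K$. By Lemma~\ref{lem:exchange}, the tori $T_\pm$
are isotopic to $H_1$ in $(S^3,K)$.

\begin{lemma}\label{lem:four}
The surface $\Sigma$ is a sphere with four holes. In minimal position in
$\Sigma$, the loops $d_1$ and $d_2$ meet in two or four points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types}, $d_1$ and $d_2$ belong to different mixed
resolutions. These can be drawn so that they meet in just four points, two
at each foot of one band. If $\Sigma$ is a torus with two holes, then $L$ is
a single loop, on which the feet of the two bands alternate. Each mixed
resolution then consists of two loops, and each loop of one crosses each
loop of the other once. This contradicts Lemma~\ref{lem:types}. So $\Sigma$
is planar, and $|d_1\cap d_2|$ is even, positive and at most four.
\end{proof}

We put $d_1$ and $d_2$ in minimal position. Let $a$ and $b$ be the cores of
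the two annuli $\cl(H_2-\Sigma)$. Each $d_j$ divides the four components of
$\bdd\Sigma$ into two pairs. It separates $H_2$ if the two copies of $a$
form one pair, and otherwise it is homologous to $a+b$ modulo $2$. Recall
that two essential non-peripheral loops in minimal position on a sphere with
four holes give the same pairs exactly when their intersection number is
divisible by four.

\begin{lemma}\label{lem:twice}
If $a$ or $b$ winds at least twice in a component $Z_0$ of $W_2|\Delta_2$,
then the conclusion $(3)$ holds.
\end{lemma}

\begin{proof}
The annuli $(T_-\cup T_+)\cap Z_0$ form a non-empty family, and their
boundary loops are all parallel on $\bdd Z_0$ to the given loop. Let $Z$ be
the central piece, and $B\subset\bdd Z$ one of these annuli. The core of $B$
is a proper power in $\pi_1(Z)$. By \eqref{eq:nodisk} it is a homotopically
non-trivial simple loop in $T_\pm-K$, so it is not a proper power in
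$\pi_1((T-K)\times[-1,1])$. Hence $Z$ does not lie between $T_-$ and $T_+$.
So $Z$ lies in $V_--K$ or $V_+-K$. By Lemma~\ref{lem:axis} its core, which
is a core of $Z_0$, is an axis. Now apply Lemma~\ref{lem:three}.
\end{proof}

\begin{lemma}\label{lem:once}
The loops $a$ and $b$ are not both longitudes of components of
$W_2|\Delta_2$.
\end{lemma}

\begin{proof}
Suppose that they are. We first show that $d_1$ separates $H_2$, and that
$W_2$ contains a non-separating disk $E$ which misses $b$ and meets $d_1$ in
two points, with $b$ a longitude of $W_2|E$.

Assume that $d_2$ is non-separating. If $d_1$ were also non-separating, the
non-zero class $a+b$ would vanish modulo $2$ in both $W_1$ and $W_2$. This
is impossible in $S^3$, by the Mayer--Vietoris sequence. So $d_1$ is
separating and $|d_1\cap d_2|=2$. We take $E=\Delta_2$.

Assume that $d_2$ is separating. It cuts off from $\Sigma$ a pair of pants
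containing the two copies of $a$. The loop $d_1$ meets this pair of pants in
$k=|d_1\cap d_2|/2$ parallel arcs, which separate these copies. The
component of $W_2|\Delta_2$ containing $a$ has a meridian disk $E$ which
crosses $a$ once, and we can take $\bdd E$ to cross each of the $k$ arcs
once. By Lemma~\ref{lem:types}, $k=2$. Hence $|d_1\cap d_2|=4$, so $d_1$ is
separating, and $E$ is as required.

Let $S\subset H_2$ be the torus with one hole which is bounded by $d_1$ and
contains $b$. The arc $\bdd E\cap S$ is essential in $S$ by
Lemma~\ref{lem:types}. It cuts $S$ into an annulus $R$ with core $b$. Since
$b$ is a longitude, we can identify $W_2|E$ with $R\times[0,1]$ so that
$R=R\times\{0\}$ and each copy of $E$ is the product of an arc in $\bdd R$
with $[0,1]$. Regluing, we obtain $W_2=S\times[0,1]$ with
$S=S\times\{0\}$.

As $d_1$ is separating and of type 1, it misses a non-separating c-disk
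$D_1$. We can isotope $\bdd D_1$ into $S\times\{0\}$ or $S\times\{1\}$.
Every non-separating loop in $S$ misses some essential arc $\beta$ of $S$.
Thus $D_1$ misses an essential disk $\beta\times[0,1]$ of $W_2$, which
contradicts Lemma~\ref{lem:weak}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Suppose that the conclusion (1) fails, and take the torus $T$ of Section 4.
If $T$ misses $K$, then Proposition~\ref{prop:zero} gives the conclusion
(3). Suppose that $T$ meets $K$. Each of $a$ and $b$ winds at least once in
a component of $W_2|\Delta_2$. By Lemma~\ref{lem:once} one of them winds at
least twice, and Lemma~\ref{lem:twice} gives the conclusion (3). \qed

\section{Examples}

Goda and Hayashi asked in \cite[Section 1]{GH1} whether their conclusion (3)
ever occurs, and how the tunnels behave under their conclusion (4). By
Theorem~\ref{thm:main}, a tunnel which does not come from a
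$(1,1)$-splitting satisfies (3) with respect to every $(1,1)$-splitting of
the knot, whether or not (4) holds. Such tunnels include the middle tunnels
of most torus knots \cite{BRZ}, the example of Song and Ishihara described
in \cite[Section 10]{GH1}, and the families of Cho and McCullough \cite{CM}.
Our argument does not decide whether every such tunnel also satisfies the
conclusion (2).

\end{document}
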